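\documentclass[reqno, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Obar}{\overline{\mathcal{O}}}
\newcommand{\tensor}{\otimes}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cs}{cs}

\begin{document}

\title[Acyclicity of modular Lie algebras]{Acyclicity of finite-dimensional Lie algebras\\ in positive characteristic}
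\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the higher Schur multipliers of perfect Lie algebras over a field of characteristic $p>0$. For a Witt algebra in sufficiently many variables we compute the homology in degrees $1$ to $4p-4$: it is zero, except in degrees $2p-1$ and $2p$, where it is the Frobenius twist of the algebra itself. We deduce that a non-zero finite-dimensional restricted Lie algebra can have vanishing homology in degrees $1$ to $n$ if and only if $n\leq 2p-2$. We also prove that arbitrary finite-dimensional vector spaces occur as the homology, in degrees $2$ to $2p-2$, of a finite-dimensional perfect Lie algebra.
\end{abstract}


\maketitle

\section*{Introduction}
This article determines how many homology groups of a finite-dimensional restricted Lie algebra can vanish before the first non-zero one appears. On the way it proves a modular version of the Gelfand--Fuks vanishing theorem, valid in every positive characteristic.

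The question comes from the theory of universal central extensions. Call an object \emph{$n$-acyclic} when its homology vanishes in degrees $1$ to $n$. Casas and Van der Linden~\cite{CVdL} show that, in a semi-abelian category with enough projectives, the $1$-acyclic objects are those which have a universal central extension. Under their condition (UCE), the $2$-acyclic objects are the domains of such extensions. They close by pointing to universal $n$-fold central extensions, which Peschke and Van der Linden~\cite{PVdL} construct for $n$-acyclic objects. It is then natural to ask which values of $n$ can occur for small objects in the classical categories. Among finite groups, Milgram~\cite{Milgram} found that the Mathieu group $M_{23}$ is $4$-acyclic. For finite-dimensional Lie algebras in characteristic zero the theory stops at $n=2$: a non-zero perfect algebra retracts onto a non-zero semisimple one, whose third homology is non-zero~\cite{Koszul}.

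Over a field of characteristic $p$ we find that the critical degree is $2p-1$. Our main result, Theorem~\ref{Theorem-Witt}, concerns the simple Lie algebras of Witt type, such as the algebra $W(m)$ of derivations of $\K[x_{1},\dots,x_{m}]/(x_{1}^{p},\dots,x_{m}^{p})$. If $W$ is such an algebra, and the number $m$ of variables exceeds a bound depending only on $p$, then for $1\leq n\leq 4p-4$ we have
\[
\H_{n}(W)\cong
\begin{cases}
W^{(1)} & \text{if $n=2p-1$ or $n=2p$,}\\
0 & \text{otherwise,}
\end{cases}
\]
where $W^{(1)}$ is the Frobenius twist of the vector space $W$. The non-vanishing has a general cause. Any Lie algebra with a non-zero $\ad$-diagonalisable element has homology in some odd degree at most $2p-1$ (Theorem~\ref{Theorem-Obstruction}), and the Chern--Simons cocycles used to prove this represent all of $\H^{2p-1}(W(m))$ (Theorem~\ref{Theorem-CS}). Hence \emph{non-zero finite-dimensional $n$-acyclic restricted Lie algebras exist if and only if $n\leq 2p-2$} (Theorem~\ref{Theorem-Sharp}). Below the critical degree, the homology of a finite-dimensional perfect Lie algebra may be prescribed freely (Theorem~\ref{Theorem-Realisation}). This is a finite-dimensional counterpart, in a range, of a well-known consequence of the theorem of Kan and Thurston~\cite{KT}.

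The second cohomology of the modular Witt algebras is known from the work of Block~\cite{Block}, Dzhumadil'daev~\cite{Dzhumadildaev} and Farnsteiner~\cite{Farnsteiner}. In characteristic zero, vanishing in a range of degrees is due to Gelfand and Fuks for formal and smooth vector fields~\cite{Fuks}, to Hennion and Kapranov for algebraic vector fields~\cite{HK}, and to Fuks and Leites for vector fields in odd variables~\cite{FL}. These computations start from the fact that an inner grading confines the cohomology to weight zero. In characteristic $p$ this only shows that the weights are divisible by $p$, which gives little control when $m$ is large compared with $p$.

We use a different method. An interpolation argument shows that there are no invariant $q$-linear forms on the algebra of functions once there are $q!$ variables. We then split the variables into many blocks, so that the K\"unneth formula turns this statement about degree zero into a vanishing range. The first step is in the spirit of the diagonal filtration of Gelfand and Fuks, and the use of commuting copies to prove acyclicity goes back to~\cite{Mather, BDH}. It remains to pass from tensor powers to exterior powers. For this we use the Koszul complexes familiar from functor homology~\cite{FLS, FS, Touze}, and it is here that the Frobenius twist appears.

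Section~\ref{Section-Basic} collects the homological tools. In Section~\ref{Section-Obstruction} we describe the obstruction in degree $2p-1$. Section~\ref{Section-Coinvariants} contains the interpolation argument, which we apply in Section~\ref{Section-Witt} to compute the homology of Witt algebras. In Section~\ref{Section-Realisation} we construct perfect Lie algebras with prescribed homology. Section~\ref{Section-Final} discusses two questions which we leave open: the optimal number of variables, and the case of algebras which are not restricted.

\section{Basic definitions and tools}\label{Section-Basic}
Throughout, $\K$ is a field of characteristic $p>0$; the case $p=2$ is allowed. We first explain how the homology of a Lie algebra may be controlled through the action of a subalgebra on its tensor powers. For the standard homological algebra we refer to~\cite{Weibel}.

\subsection{Homology}
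Given a Lie algebra $\g$ and a $\g$-module $X$, we write $\H_{n}(\g,X)$ for the homology of the Chevalley--Eilenberg complex $\Lambda^{*}\g\tensor X$, and $\H_{n}(\g)$ for $\H_{n}(\g,\K)$. We use this ordinary homology also when $\g$ is restricted. The cohomology $\H^{n}(\g)$ is the dual of $\H_{n}(\g)$. We say that $\g$ is \defn{$n$-acyclic} when $\H_{i}(\g)=0$ for $1\leq i\leq n$.

The algebra $\g$ acts on the complex $\Lambda^{*}\g\tensor X$, and by Cartan's homotopy formula the induced action on homology is trivial. The same holds for the complex $\g^{\tensor *}$ which computes the Leibniz homology $\HL_{*}(\g)$~\cite{LP}: up to sign, a homotopy for the action of $y\in\g$ is $c\mapsto c\tensor y$.

\subsection{Connectivity}
Let $\h$ be a Lie algebra. The \defn{connectivity} $\nu(X)$ of an $\h$-module $X$ is the least $i$ such that $\H_{i}(\h,X)\neq 0$, or $\infty$ if there is none. For any exact sequence of $\h$-modules $\cdots\to P_{1}\to P_{0}\to X\to 0$ we have
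\begin{equation}\label{Resolution}
\nu(X)\geq \min_{l}\bigl(\nu(P_{l})+l\bigr).
\end{equation}
If $C$ is a non-negatively graded complex of $\h$-modules, then two spectral sequences converge to its hyperhomology $\HH_{*}(\h,C)$:
\begin{equation}\label{Spectral}
E^{1}_{q,i}=\H_{i}(\h,C_{q})\qquad\text{and}\qquad {}'E^{2}_{i,j}=\H_{i}(\h,\H_{j}(C)).
\end{equation}
Every differential of the first one lowers $q$.

\begin{lemma}\label{Lemma-Hyper}
Suppose that $\h$ acts trivially on the homology of $C$.
\begin{enumerate}
\item If $\H_{i}(\h,C_{q})=0$ whenever $q+i\leq n$, then $\H_{j}(C)=0$ for $j\leq n$.
\item If $\H_{j}(C)=0$ for $j\leq n$ and $\h$ is $n$-acyclic, then $\H_{j}(C)\cong\HH_{j}(\h,C)$ for $j\leq 2n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have ${}'E^{2}_{i,j}=\H_{i}(\h)\tensor\H_{j}(C)$. If $j$ is minimal with $\H_{j}(C)\neq 0$, then $\HH_{j}(\h,C)\cong\H_{j}(C)$. Comparison with the first spectral sequence gives~1. In the situation of~2, the non-zero terms ${}'E^{2}_{i,j}$ with $i>0$ have total degree at least $2n+2$, so they do not affect the degrees up to $2n$.
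\end{proof}

\subsection{Polynomial functors}
We denote the tensor, exterior, symmetric, divided and Lie powers by $T^{q}$, $\Lambda^{q}$, $S^{q}$, $\Gamma^{q}$ and $L^{q}$. The \defn{Frobenius twist} $I^{(1)}(V)=V^{(1)}$ is the base change of a vector space $V$ along the Frobenius map of $\K$. These are strict polynomial functors in the sense of~\cite{FS}. Such functors send $\h$-modules to $\h$-modules, and morphisms between them give $\h$-linear maps. \emph{The action of $\h$ on $V^{(1)}$ is always trivial.}

We shall need the exact Koszul complexes
\begin{gather}
0\to\Gamma^{q}\to\Gamma^{q-1}\tensor\Lambda^{1}\to\cdots\to\Gamma^{1}\tensor\Lambda^{q-1}\to\Lambda^{q}\to 0,\label{Koszul-1}\\
0\to\Lambda^{q}\to\Lambda^{q-1}\tensor S^{1}\to\cdots\to\Lambda^{1}\tensor S^{q-1}\to S^{q}\to 0.\label{Koszul-2}
\end{gather}
The image $B$ of the norm map $S^{p}\to\Gamma^{p}$ occurs in exact sequences
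\begin{equation}\label{Norm}
0\to I^{(1)}\to S^{p}\to B\to 0
\qquad\text{and}\qquad
0\to B\to\Gamma^{p}\to I^{(1)}\to 0,
\end{equation}
as is seen on monomial bases.

\begin{definition}
A strict polynomial functor of degree $q$ is \defn{tensorial} when it is a direct summand of a finite sum of copies of $T^{q}$.
\end{definition}

Tensor products and composites of tensorial functors are tensorial. The functors $\Lambda^{q}$, $S^{q}$ and $\Gamma^{q}$ are tensorial for $q<p$. So is $L^{q}$ when $p$ does not divide $q$, by the Dynkin--Specht--Wever lemma~\cite{Jacobson}.

\begin{lemma}\label{Lemma-Functors}
\begin{enumerate}
\item The functors $\Lambda^{p}$, $L^{p}$ and $S^{p}$ have left resolutions of respective lengths $p-1$, $2p-3$ and $2p-2$, in which the term of highest degree is $\Gamma^{p}$ and all other terms are tensorial.
\item If $q=ap+b<p^{2}$ with $0\leq b<p$, then $\Lambda^{q}$ is a direct summand of $(\Lambda^{p})^{\tensor a}\tensor T^{b}$.
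\end{enumerate}
\end{lemma}
\begin{proof}
For $\Lambda^{p}$ take~\eqref{Koszul-1}, and for $S^{p}$ splice it with~\eqref{Koszul-2}. The homology of a free Lie algebra lies in weights $0$ and $1$, so the part of weight $p$ of its Chevalley--Eilenberg complex is an exact sequence
\[
0\to\Lambda^{p}\to C_{p-1}\to\cdots\to C_{2}\to L^{p}\to 0.
\]
Each of the $p-2$ intermediate terms is a sum of tensor products of functors $\Lambda^{k}\circ L^{j}$ with $k$, $j<p$, hence is tensorial. Splicing with~\eqref{Koszul-1} completes the proof of~1.

In~2, comultiplication followed by multiplication acts on $\Lambda^{q}$ as the integer $q!/(p!)^{a}$, which is prime to $p$.
\end{proof}

\begin{lemma}\label{Lemma-Exterior}
Let $q\leq 2p-2$ and let $\Phi$ be an exact functor from strict polynomial functors of degree $q$ to $\h$-modules. If $\nu(\Phi(T^{q}))\geq 2p-1-q$, then $\nu(\Phi(\Lambda^{q}))\geq 2p-1-q$.
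\end{lemma}
\begin{proof}
If $q<p$ then $\Lambda^{q}$ is tensorial. Otherwise it is a summand of $\Lambda^{p}\tensor T^{q-p}$, which has a resolution that is tensorial except in degree $p-1$. Since $p-1\geq 2p-1-q$, we may apply~\eqref{Resolution}.
\end{proof}

\section{The obstruction in degree $2p-1$}\label{Section-Obstruction}
In this section $\g$ is a Lie algebra of any dimension. The argument is the Chern--Weil construction for a circle action in Cartan's model, combined with the vanishing of $p$-th powers in an exterior algebra.

\subsection{Chern--Simons cocycles}
Let $C^{*}(\g)$ be the differential graded algebra of alternating forms on $\g$. Every $\omega\in C^{2}(\g)$ satisfies $\omega^{p}=0$, because on each finite-dimensional subspace $\omega$ is a sum of commuting elements of square zero. Hence for $\mu\in\g^{*}$ the form
\[
\cs(\mu)=\mu\,(d\mu)^{p-1}\in C^{2p-1}(\g)
\]
is a cocycle. We call it the \defn{Chern--Simons cocycle} of $\mu$.

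Clearly $\cs(\lambda\mu)=\lambda^{p}\cs(\mu)$ for $\lambda\in\K$. The expression $\cs(\mu+\mu')-\cs(\mu)-\cs(\mu')$ is a coboundary: it is already a cocycle in the Koszul complex $\Lambda(\mu,\mu')\tensor\K[d\mu,d\mu']$ on formal symbols, which is exact in positive degrees. Thus we obtain a linear map
\begin{equation}\label{CS-Map}
\cs\colon(\g^{*})^{(1)}\to\H^{2p-1}(\g).
\end{equation}

For $x\in\g$ we write $\iota_{x}$ for the contraction with $x$ and $\theta_{x}=d\iota_{x}+\iota_{x}d$ for the action of $x$ on $C^{*}(\g)$.

\begin{proposition}\label{Proposition-Detection}
Suppose that $\H^{n}(\g)=0$ for all odd $n<2p-1$. Let $x\in\g$ be such that $\ad x$ is diagonalisable, and let $\mu\in\g^{*}$ be a finite sum of eigenvectors of $\theta_{x}$. If $\cs(\mu)$ is a coboundary then $\mu(x)=0$.
\end{proposition}
\begin{proof}
The kernel $C_{x}^{*}$ of $\theta_{x}$ is dual to the part of weight zero of $\Lambda^{*}\g$, so it is a direct summand of the complex $C^{*}(\g)$. The odd derivation $D=d+\iota_{x}$ preserves $C^{*}_{x}$ and has square zero on it.

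Let $\eta\in\g^{*}$ satisfy $\theta_{x}\eta=\lambda\eta$, so that $\iota_{x}d\eta=\lambda\eta$, and put
\[
\widetilde{\eta}=\eta\,\bigl(d\eta+\eta(x)\bigr)^{p-1}.
\]
We claim that $\widetilde{\eta}\in C^{*}_{x}$ and $D\widetilde{\eta}=\eta(x)^{p}$. If $\lambda=0$ then $\widetilde{\eta}=\eta(D\eta)^{p-1}$, so $D\widetilde{\eta}=(d\eta+\eta(x))^{p}=\eta(x)^{p}$. If $\lambda\neq 0$ then $\eta(x)=0$, because $(\theta_{x}\eta)(x)=0$. In this case $\widetilde{\eta}=\cs(\eta)$ has weight $p\lambda=0$, and $\iota_{x}$ kills it since $\eta^{2}=0$. This proves the claim.

Summing over the eigencomponents of $\mu$ gives an element $c\in C^{*}_{x}$, concentrated in odd degrees at most $2p-1$, such that $Dc=\mu(x)^{p}$. Its component of degree $2p-1$ is cohomologous to $\cs(\mu)$.

Let $c_{n}$ be the highest non-zero component of $c$. It is a cocycle, since $Dc$ is a constant. By the hypotheses, $c_{n}=db$ for some $b\in C^{n-1}_{x}$. Replacing $c$ by $c-Db$ lowers $n$ and leaves $Dc$ unchanged. After finitely many steps $c=0$, so that $\mu(x)^{p}=0$.
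\end{proof}

\begin{theorem}\label{Theorem-Obstruction}
If a Lie algebra $\g$ contains an element $x\neq 0$ such that $\ad x$ is diagonalisable, then $\H_{n}(\g)\neq 0$ for some odd $n\leq 2p-1$. The same conclusion holds for every non-zero finite-dimensional restricted Lie algebra.
\end{theorem}
\begin{proof}
Choose $\mu\in\g^{*}$ with $\mu(x)=1$ which vanishes on the eigenspaces of $\ad x$ for non-zero eigenvalues. Then $\theta_{x}\mu=0$, and Proposition~\ref{Proposition-Detection} gives the first statement.

For the second we may assume that $\K$ is algebraically closed. If $\g$ is nilpotent then $\H_{1}(\g)\neq 0$. Otherwise, by Engel's theorem, some $\ad y$ is not nilpotent. For large $k$ the operator $(\ad y)^{p^{k}}$ is non-zero and diagonalisable, and it is of the form $\ad x$ because $\g$ is restricted.
\end{proof}

\begin{remark}
The theorem applies to central elements. So if a perfect Lie algebra has a non-zero Schur multiplier, then the domain of its universal central extension is never $(2p-1)$-acyclic. In contrast, every abelian group is the centre of an acyclic group~\cite{BDH}.
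\end{remark}

\section{Coinvariants of Witt algebras}\label{Section-Coinvariants}
We now construct a subalgebra of a Witt algebra over which all small tensor powers are highly connected. The characteristic plays no role in the proofs of this section.

\subsection{Witt algebras}
For $1\leq i\leq m$, let $A_{i}$ be a non-zero commutative unital $\K$-algebra with a derivation $\partial_{i}$ and an element $x_{i}$ such that $\partial_{i}x_{i}=1$. For a subset $J$ of $\{1,\dots,m\}$ we put
\[
\OO_{J}=\bigotimes_{i\in J}A_{i}
\qquad\text{and}\qquad
W_{J}=\bigoplus_{i\in J}\OO_{J}\,\partial_{i}.
\]
Then $W_{J}$ is a Lie algebra of derivations of $\OO_{J}$. We omit the subscript when $J=\{1,\dots,m\}$, and call $W$ a \defn{Witt algebra in $m$ variables}. Each $W_{J}$ is a subalgebra of $W$, and disjoint subsets give commuting subalgebras.

\begin{example}
With $A_{i}=\K[x_{i}]/(x_{i}^{p})$ we obtain the \defn{Jacobson--Witt algebra} $W(m)$, a restricted Lie algebra of dimension $mp^{m}$. Truncated divided power algebras $A_{i}$ give the algebras $W(m;\underline{n})$. All of these are simple for $m\geq 2$~\cite{SF}. Vector fields with polynomial or Laurent polynomial coefficients are further examples.
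\end{example}

\begin{proposition}\label{Proposition-Coinvariants}
If $q\geq 1$ and $|J|\geq q!$, then $\H_{0}(W_{J},\OO_{J}^{\tensor q})=0$.
\end{proposition}
\begin{proof}
We write $R_{J}$ for the commutative algebra $\OO_{J}^{\tensor q}$. For a function $f$ or a derivation $\xi$, we write $f^{\langle t\rangle}$ or $\xi^{\langle t\rangle}$ for its copy in the $t$-th tensor factor. Thus $\xi\in W_{J}$ acts on $R_{J}$ as $\sum_{t}\xi^{\langle t\rangle}$. We prove that $R_{J}=W_{J}\cdot R_{J}$ by induction on $q$. For $q=1$ this follows from $f=(f\partial_{i})(x_{i})$.

Let $q>1$. As $1+(q-1)(q-1)!\leq q!$, we can choose disjoint subsets $\{i\}$, $J_{2}$, \dots, $J_{q}$ of $J$ with $|J_{s}|=(q-1)!$. Put $Z=J_{2}\cup\dots\cup J_{q}$. Over $W_{\{i\}\cup Z}$ the module $R_{J}$ is a sum of copies of $R_{\{i\}\cup Z}$. So we may assume that $J=\{i\}\cup Z$, and then
\[
R_{J}=R_{\{i\}}\tensor R_{Z}=R_{\{i\}}\tensor R_{J_{2}}\tensor\cdots\tensor R_{J_{q}}.
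\]

Let $I_{s}$ be the kernel of the $W_{J_{s}}$-linear surjection $R_{J_{s}}\to\OO_{J_{s}}^{\tensor(q-1)}$ which multiplies the first factor with the $s$-th. It is the ideal generated by the elements $f^{\langle 1\rangle}-f^{\langle s\rangle}$ for $f\in\OO_{J_{s}}$. By induction, $R_{J_{s}}=I_{s}+W_{J_{s}}\cdot R_{J_{s}}$. Since $W_{J_{s}}$ acts on the factor $R_{J_{s}}$ only, it follows that
\[
R_{J}=R_{\{i\}}\tensor I_{2}\tensor\cdots\tensor I_{q}+W_{J}\cdot R_{J}.
\]
By the case $q=1$, the space $R_{\{i\}}$ is spanned by the elements $\xi^{\langle 1\rangle}F$ with $\xi\in W_{\{i\}}$ and $F\in R_{\{i\}}$. So it suffices to show that $W_{J}\cdot R_{J}$ contains $\xi^{\langle 1\rangle}F\tensor cG$ whenever $G\in R_{Z}$ and
\[
c=\prod_{s=2}^{q}\bigl(f_{s}^{\langle 1\rangle}-f_{s}^{\langle s\rangle}\bigr),\qquad f_{s}\in\OO_{J_{s}}.
\]

In the algebra $\OO_{Z}\tensor R_{Z}$, expand
\[
\prod_{s=2}^{q}\bigl(f_{s}\tensor 1-1\tensor f_{s}^{\langle s\rangle}\bigr)=\sum_{k}g_{k}\tensor a_{k}.
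\]
For $1\leq t\leq q$ we then have $\sum_{k}g_{k}^{\langle t\rangle}a_{k}=\prod_{s}(f_{s}^{\langle t\rangle}-f_{s}^{\langle s\rangle})$. This equals $c$ if $t=1$, and is zero otherwise. The derivations $g_{k}\xi$ belong to $W_{J}$, and
\[
\sum_{k}(g_{k}\xi)\cdot(F\tensor a_{k}G)
=\sum_{t=1}^{q}\xi^{\langle t\rangle}F\tensor\Bigl(\sum_{k}g_{k}^{\langle t\rangle}a_{k}\Bigr)G
=\xi^{\langle 1\rangle}F\tensor cG.\qedhere
\]
\end{proof}

\subsection{The block subalgebra}
Let $N\geq 1$ and $m\geq(2N+1)N!$. Choose disjoint subsets $B_{1}$, \dots, $B_{2N+1}$ of $\{1,\dots,m\}$, each with $N!$ elements, and let $B_{0}$ be the complement of their union. The \defn{block subalgebra of level $N$} of $W$ is
\[
\h=W_{B_{1}}\times\cdots\times W_{B_{2N+1}}.
\]
From here on, connectivity is measured over a block subalgebra.

\begin{proposition}\label{Proposition-Blocks}
Over the block subalgebra of level $N$ we have
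\[
\nu(W^{\tensor a}\tensor\OO^{\tensor b})>N\qquad\text{whenever $1\leq a+b\leq N$.}
\]
\end{proposition}
\begin{proof}
As an $\h$-module, $\OO$ is a sum of copies of the outer tensor product $\OO_{B_{1}}\tensor\cdots\tensor\OO_{B_{2N+1}}$. The module $W$ is the direct sum of the submodules $\bigoplus_{i\in B_{j}}\OO\partial_{i}$. For $j=0$ this submodule is a sum of copies of $\OO$. For $j\geq 1$ it is a sum of copies of the outer tensor product in which the factor $\OO_{B_{j}}$ is replaced by $W_{B_{j}}$.

Hence $W^{\tensor a}\tensor\OO^{\tensor b}$ is a sum of outer tensor products $X_{1}\tensor\cdots\tensor X_{2N+1}$ in which $X_{j}=\OO_{B_{j}}^{\tensor(a+b)}$ for all but at most $a$ indices $j$. By Proposition~\ref{Proposition-Coinvariants}, at least $N+1$ of the spaces $\H_{0}(W_{B_{j}},X_{j})$ are zero. The result follows from the K\"unneth formula.
\end{proof}

\section{The homology of Witt algebras}\label{Section-Witt}
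We first prove vanishing below the critical degree. Applied to the factors of a block subalgebra, this will allow us to double the range.

\begin{proposition}\label{Proposition-Vanishing}
Let $N\geq 2p$ and let $W$ be a Witt algebra in at least $(2N+1)N!$ variables. Then
\begin{enumerate}
\item $W$ is $(2p-2)$-acyclic;
\item $\H_{n}(W,\OO^{\tensor b})=0$ for $n\leq 2p-2$ and $1\leq b\leq N-2p+2$;
\item $\HL_{n}(W)=0$ for $1\leq n\leq N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\h$ be the block subalgebra of level $N$. Let $q\leq 2p-2$ and $0\leq b\leq N-2p+2$ with $q+b\geq 1$. By Proposition~\ref{Proposition-Blocks}, Lemma~\ref{Lemma-Exterior} applies to $\Phi(F)=F(W)\tensor\OO^{\tensor b}$. Thus
\[
\H_{i}(\h,\Lambda^{q}W\tensor\OO^{\tensor b})=0\qquad\text{for $q+i\leq 2p-2$.}
\]
Statements 1 and 2 follow from Lemma~\ref{Lemma-Hyper}.1, applied to the complexes $\Lambda^{\geq 1}W$ and $\Lambda^{*}W\tensor\OO^{\tensor b}$. For~3, apply it to the part of positive degree of the Leibniz complex, using Proposition~\ref{Proposition-Blocks} directly.
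\end{proof}

\begin{theorem}\label{Theorem-Witt}
Let $W$ be a Witt algebra in at least $(8p+1)(4p)!$ variables over a field of characteristic $p$. Then
\[
\H_{2p-1}(W)\cong W^{(1)}\cong\H_{2p}(W),
\]
and $\H_{n}(W)=0$ for all other $n$ with $1\leq n\leq 4p-4$.
\end{theorem}
\begin{proof}
Let $\h$ be the block subalgebra of level $4p$. Since $(4p)!\geq(4p+1)(2p)!$, Proposition~\ref{Proposition-Vanishing} shows that $W$ and the factors of $\h$ are $(2p-2)$-acyclic. By the K\"unneth formula so is $\h$. Lemma~\ref{Lemma-Hyper}.2 gives
\[
\H_{n}(W)\cong\HH_{n}(\h,\Lambda^{\geq 1}W)\qquad\text{for $1\leq n\leq 4p-4$.}
\]
We compute the right hand side from the terms $E^{1}_{q,i}=\H_{i}(\h,\Lambda^{q}W)$, $q\geq 1$, of~\eqref{Spectral}.

By Proposition~\ref{Proposition-Blocks}, $\nu(F(W))>4p$ for any tensorial $F$ of degree between $1$ and $4p$. So Lemma~\ref{Lemma-Functors}.1 and~\eqref{Resolution} give
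\begin{equation}\label{Symmetric}
\nu(S^{p}W\tensor W^{\tensor l})\geq 2p-2\qquad\text{for $0\leq l\leq 3p$.}
\end{equation}
As $W^{(1)}$ is a trivial module, $W^{(1)}\tensor W^{\tensor l}$ is a sum of copies of $W^{\tensor l}$. The sequences~\eqref{Norm} therefore give
\begin{equation}\label{Divided}
\nu(\Gamma^{p}W\tensor W^{\tensor l})\geq 2p-2\qquad\text{for $1\leq l\leq 3p$.}
\end{equation}

\emph{The terms with $q=p$.} Let $0\leq j\leq 2p-3$. By~\eqref{Symmetric} and the first sequence in~\eqref{Norm}, we have $\H_{j}(\h,B(W))\cong\H_{j-1}(\h)\tensor W^{(1)}$. This is $W^{(1)}$ for $j=1$ and zero otherwise. Since $\h$ is $(2p-2)$-acyclic, the second sequence in~\eqref{Norm} now shows that $\H_{j}(\h,\Gamma^{p}W)$ is $W^{(1)}$ for $j=0$, $1$ and zero for $2\leq j\leq 2p-3$. Dimension shifting along~\eqref{Koszul-1} gives
\[
E^{1}_{p,i}\cong\H_{i-p+1}(\h,\Gamma^{p}W)\qquad\text{for $i\leq 3p-4$.}
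\]
So in total degrees at most $4p-4$, these terms consist of two copies of $W^{(1)}$, in total degrees $2p-1$ and $2p$.

\emph{The terms with $q\neq p$.} We claim that $E^{1}_{q,i}=0$ if $q\neq p$ and $q+i\leq 4p-3$. This is clear for $i=0$, since $\Lambda^{q}$ is a quotient of $T^{q}$.

Suppose that $q=ap+b<p^{2}$ with $0\leq b<p$. Then $\Lambda^{q}$ is a summand of $(\Lambda^{p})^{\tensor a}\tensor T^{b}$, which we resolve by using~\eqref{Koszul-1} in each factor $\Lambda^{p}$. The terms of this resolution are sums of functors $(\Gamma^{p})^{\tensor e}\tensor F$, with $F$ tensorial of degree $q-ep$, placed in homological degree at least $e(p-1)$. Consider their contributions to the bound~\eqref{Resolution} for $q+\nu(\Lambda^{q}W)$. For $e=0$ the contribution exceeds $4p$. For $e=1$ we have $q>p$, so by~\eqref{Divided} it is at least $(p+1)+(p-1)+(2p-2)=4p-2$. For $e\geq 2$ it is at least $2p+2(p-1)=4p-2$. This proves the claim for $q<p^{2}$.

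The only remaining case is $p=2$, $q=4$, $i=1$. Here we use the exact sequence
\[
\Gamma^{2}W\tensor\Lambda^{2}W\to W\tensor\Lambda^{3}W\to\Lambda^{4}W\to 0
\]
from~\eqref{Koszul-1}. The first module is a quotient of $\Gamma^{2}W\tensor W^{\tensor 2}$, so its $\H_{0}$ vanishes by~\eqref{Divided}. The second is a summand of $\Lambda^{2}W\tensor W^{\tensor 2}$, so its $\H_{1}$ vanishes by~\eqref{Koszul-1} and~\eqref{Divided}. Hence $E^{1}_{4,1}=0$.

Since all differentials change $q$, the claim implies that both copies of $W^{(1)}$ survive, and that nothing else contributes in our range.
\end{proof}

For the Jacobson--Witt algebras we can write down all the classes of lowest positive degree.

\begin{theorem}\label{Theorem-CS}
If $m\geq(8p+1)(4p)!$, then $\mu\mapsto\mu\,(d\mu)^{p-1}$ induces an isomorphism
\[
(W(m)^{*})^{(1)}\cong\H^{2p-1}(W(m)).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{Theorem-Witt} both sides have dimension $mp^{m}$. The map~\eqref{CS-Map} commutes with extension of scalars, so we may assume that $\K$ is algebraically closed. We must then show that $\mu=0$ whenever $\cs(\mu)$ is a coboundary. By Proposition~\ref{Proposition-Detection} it suffices to prove that $W(m)$ is spanned by derivations $x$ with $x^{p}=x$, since for these $\ad x$ is diagonalisable.

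The derivations $h_{j}=x_{j}\partial_{j}$ have this property. Any other element
\[
e=x_{1}^{a_{1}}\cdots x_{m}^{a_{m}}\partial_{i}
\]
of the monomial basis has a non-zero multidegree $(a_{j}-\delta_{ij})_{j}$. Choose $j$ with $\lambda=a_{j}-\delta_{ij}\neq 0$, so that $[h_{j},e]=\lambda e$. All multidegrees in $W(m)$ have their entries between $-1$ and $p-1$. Hence $\lambda$ is non-zero modulo $p$. Also $e^{p}=0$, since the multidegree of this derivation has the entry $p\lambda$. Jacobson's formula~\cite{Jacobson} gives
\[
(h_{j}+e)^{p}=h_{j}^{p}+e^{p}+\lambda^{p-1}e=h_{j}+e.
\]
Thus $e=(h_{j}+e)-h_{j}$ lies in the required span.
\end{proof}

\begin{theorem}\label{Theorem-Sharp}
Over any field of characteristic $p$, a non-zero finite-dimensional $n$-acyclic restricted Lie algebra exists if and only if $n\leq 2p-2$. In that case there are infinitely many which are simple.
\end{theorem}
\begin{proof}
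The condition is necessary by Theorem~\ref{Theorem-Obstruction}. Conversely, by Proposition~\ref{Proposition-Vanishing} we may take $W(m)$ for any $m\geq(4p+1)(2p)!$.
\end{proof}

\begin{remark}
Lie algebras form a Birkhoff subcategory of the category of Leibniz algebras, and~\cite{CVdL} compares the two second homology groups of a perfect Lie algebra. For a Witt algebra in many variables, the two homologies agree up to degree $2p-2$. In degree $2p-1$ the Lie homology is as large as the algebra, while by Proposition~\ref{Proposition-Vanishing}.3 the Leibniz homology continues to vanish in any prescribed range.
\end{remark}

\section{Perfect Lie algebras with prescribed homology}\label{Section-Realisation}
By Proposition~\ref{Proposition-Vanishing}, the trivial module of a Witt algebra embeds into a module without homology in low degrees. This allows us to place a vector space in any degree below the critical one. A truncated free Lie algebra will ensure that no further classes appear.

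\begin{theorem}\label{Theorem-Realisation}
Let $V_{2}$, \dots, $V_{2p-2}$ be finite-dimensional vector spaces over a field of characteristic $p$. There exists a non-zero finite-dimensional perfect Lie algebra $\g$ such that $\H_{n}(\g)\cong V_{n}$ for $2\leq n\leq 2p-2$.
\end{theorem}
\begin{proof}
Let $N=8p^{3}$ and $W=W(m)$ with $m=(2N+1)N!$. Let $\h$ be the block subalgebra of level $N$. Consider the $W$-modules $\Obar=\OO/\K$ and
\[
M=\bigoplus_{n=2}^{2p-2}V_{n}\tensor\Obar^{\tensor(n-1)},
\]
where $W$ acts trivially on $V_{n}$. Let $\f=\bigoplus_{j\geq 1}L^{j}(M)$ be the free Lie algebra on $M$, on which $W$ acts by derivations, and put
\[
\g=W\ltimes\Bigl(\f\Big/\bigoplus_{j\geq 2p}L^{j}(M)\Bigr).
\]
This algebra is finite-dimensional. We grade it by giving weight $0$ to $W$ and weight $j$ to $L^{j}(M)$, and compute its homology in degrees $1\leq n\leq 2p-2$ one weight at a time. Note that tensor powers of $0\to\K\to\OO\to\Obar\to 0$ give a left resolution of $\Obar^{\tensor b}$ whose term of degree $l$ is a sum of copies of $\OO^{\tensor(b-l)}$.

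\emph{Weights $j<2p$.} In these weights $\g$ and $W\ltimes\f$ have the same chain complex. The homology of $\f$ is $\K$ in degree $0$ and $M$ in degree $1$. By the Hochschild--Serre spectral sequence, $\H_{n}(W\ltimes\f)$ therefore consists of $\H_{n}(W)=0$ in weight $0$ and $\H_{n-1}(W,M)$ in weight $1$.

By Proposition~\ref{Proposition-Vanishing}.2 and the resolution above, $\H_{i}(W,\OO\tensor\Obar^{\tensor b})=0$ for $i$, $b\leq 2p-2$. The exact sequences
\[
0\to\Obar^{\tensor b}\to\OO\tensor\Obar^{\tensor b}\to\Obar^{\tensor(b+1)}\to 0
\]
then give $\H_{i}(W,\Obar^{\tensor b})\cong\H_{i-b}(W)$ in the same range. This is $\K$ for $i=b$ and zero otherwise. Thus $\H_{0}(W,M)=0$ and $\H_{n-1}(W,M)\cong V_{n}$ for $2\leq n\leq 2p-2$.

\emph{Weights $j\geq 2p$.} We show that these contribute nothing. We use Lemma~\ref{Lemma-Hyper}.1 and Lemma~\ref{Lemma-Exterior}, taking for $\Phi(F)$ the part of weight $j$ of $F(\g)$. Since $\Phi(T^{0})$ and $\Phi(T^{1})$ are zero, it suffices to prove that
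\[
\nu(\Phi(T^{q}))\geq 2p-3\qquad\text{for $2\leq q\leq 2p-2$.}
\]
The module $\Phi(T^{q})$ is a sum of modules
\[
X=W^{\tensor a}\tensor L^{j_{1}}(M)\tensor\cdots\tensor L^{j_{k}}(M)
\]
with $a+k=q$, $1\leq j_{s}<2p$ and $\sum_{s}j_{s}=j$. The functor $L^{j_{s}}$ is tensorial unless $j_{s}=p$, in which case Lemma~\ref{Lemma-Functors}.1 applies. So $X$ has a left resolution whose terms of degree less than $2p-3$ are summands of sums of copies of $W^{\tensor a}\tensor M^{\tensor j}$.

The latter module is a sum of modules $W^{\tensor a}\tensor\Obar^{\tensor b}$ with $b\geq j\geq 2p$ and
\[
a+b\leq q(2p-1)(2p-3)\leq N.
\]
We resolve each of these by sums of copies of $W^{\tensor a}\tensor\OO^{\tensor(b-l)}$ in degree $l$. For $l<b$ these have connectivity greater than $N$, by Proposition~\ref{Proposition-Blocks}. Hence $\nu(W^{\tensor a}\tensor\Obar^{\tensor b})\geq b\geq 2p$. A last application of~\eqref{Resolution} gives $\nu(X)\geq 2p-3$.
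\end{proof}

\begin{remark}
In particular, for $1\leq n\leq 2p-3$, every finite-dimensional vector space occurs as $\H_{n+1}(\g)$ for a finite-dimensional $n$-acyclic Lie algebra $\g$. It is then the kernel object of the universal $n$-fold central extension of $\g$ constructed in~\cite{PVdL}.
\end{remark}

\section{Final remarks}\label{Section-Final}

\subsection{How many variables are needed?}
Our bounds on $m$ are factorial in $p$, and we have not tried to optimise them. Block's central extension of $W(1)$ for $p>3$~\cite{Block}, together with the analogy with vector fields on a compact manifold~\cite{Fuks}, suggests that the first non-zero homology of $W(m)$ lies in degree $\min(m+1,2p-1)$, apart from some exceptions for small $p$. We have proved this only when $m$ is large.

\subsection{Algebras which are not restricted}
Theorem~\ref{Theorem-Obstruction} shows that a $(2p-1)$-acyclic Lie algebra has no non-zero $\ad$-diagonalisable element, even after extension of scalars. We do not know whether a non-zero \emph{finite-dimensional} Lie algebra can be $(2p-1)$-acyclic. Infinite-dimensional examples do exist. Take the union of a chain of free Lie algebras, in which each free generator is the bracket of its own pair of free generators at the next stage. This union is perfect and locally free, hence has no homology in any positive degree.

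\end{document}
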